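\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{\mathcal{P}}

\title{Sharp gradient bounds for Dirichlet eigenfunctions of convex domains and the peak heat flux conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that every Dirichlet eigenfunction $u$ of a bounded convex domain $\Omega\subset\R^2$, with eigenvalue $\lambda$, satisfies
\[
\|\nabla u\|_{L^\infty(\Omega)}\le \frac{\lambda\,\|u\|_{L^2(\Omega)}}{\sqrt{\pi}\,j_{1,1}\,|J_0(j_{1,1})|},
\]
with equality only for the first eigenfunction of a semidisk. Restricted to the boundary and to the first eigenfunction, this is the peak heat flux conjecture of Wang, Hoskins, Rachh and Barnett. We also obtain the sharp bound for the gradient in dimension three, and for the boundary flux in every dimension. In the plane, the deficit controls the sixth power of the Hausdorff distance to a semidisk, and this exponent is optimal.
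\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be open, bounded and convex, and let $u\not\equiv0$ be a real solution of the Dirichlet eigenvalue problem
\begin{equation}\label{pde}
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
We ask how steep $u$ can be, given $\lambda$ and $\|u\|_2$. Steepness can be measured by any of the three quantities
\begin{equation}\label{three}
\|\partial_\nu u\|_{L^\infty(\partial\Omega)}\ \le\ \cP(u):=\sup_{x\in\Omega}\frac{|u(x)|}{\dist(x,\partial\Omega)}\ \le\ \|\nabla u\|_{L^\infty(\Omega)},
\end{equation}
where $\nu$ is the outer normal. Each of them becomes scale invariant after division by $\lambda^{(d+2)/4}\|u\|_2$.

There are many estimates for the derivatives of eigenfunctions. Hassell and Tao \cite{HT} bounded the $L^2$ norm of the normal derivative, and Arnaudon, Thalmaier and Wang \cite{ATW} compared $\|\nabla u\|_\infty$ with $\|u\|_\infty$. For the torsion function, the search for the convex set with the largest gradient has been the subject of much recent work, see \cite{HS,BBN,Tor}.

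The corresponding shape optimization problem for \eqref{pde} was raised by Wang, Hoskins, Rachh and Barnett \cite{WHRB}. The normal derivative of the first eigenfunction $u_1$ describes the heat flux through $\partial\Omega$ at large times. For planar convex sets they proved that $\|\partial_\nu u_1\|_\infty\le 1.087\,\lambda_1\|u_1\|_2$. On the basis of numerical optimization, they formulated the \emph{peak heat flux conjecture}: the best constant in this inequality is
\begin{equation}\label{C2}
C_2^*=\frac{1}{\sqrt\pi\,j_{1,1}\,|J_0(j_{1,1})|}\simeq0.36558,
\end{equation}
and it is attained by the semidisk. Here $j_{\mu,m}$ is the $m$-th positive zero of the Bessel function $J_\mu$. They also showed that the semidisk is critical under deformations of its arc. Without convexity there is no bound, because of reentrant corners.

A constant closer to \eqref{C2} follows from two classical results. The estimate $|\nabla u_1|\le\sqrt{\lambda_1}\,\|u_1\|_\infty$ of Payne and Stakgold \cite{PS} and Chiti's bound for $\|u_1\|_\infty$ \cite{Chiti} give $\|\nabla u_1\|_\infty\le0.452\,\lambda_1\|u_1\|_2$ in the plane. This is not sharp, since the first inequality is optimal for a strip and the second for a disk.

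In this paper we prove the conjecture in a stronger form: the same constant bounds the whole gradient, at every point of the domain and for every eigenfunction. The interior has to be treated separately, since the maximum of $|\nabla u|$ need not lie on the boundary, even for the first eigenfunction of a disk. We denote by $C_d^*$ the value of $|\nabla u_1|/(\lambda_1^{(d+2)/4}\|u_1\|_2)$ for a half-ball of $\R^d$, at the center of its flat face. An explicit formula is given in \eqref{Cd}.

\begin{theorem}\label{thm:gradient}
Let $d\in\{2,3\}$ and let $\Omega\subset\R^d$ be open, bounded and convex. Every eigenfunction $u$ of \eqref{pde} satisfies
\begin{equation}\label{main}
\|\nabla u\|_{L^\infty(\Omega)}\le C_d^*\,\lambda^{\frac{d+2}{4}}\,\|u\|_{L^2(\Omega)}.
\end{equation}
Equality holds if and only if $\Omega$ is a half-ball and $u$ is a first eigenfunction.
\end{theorem}

We do not know whether \eqref{main} holds for $d\ge4$. For the boundary flux there is no restriction on the dimension.

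\begin{theorem}\label{thm:flux}
Let $d\ge2$ and let $\Omega\subset\R^d$ be open, bounded and convex. Every eigenfunction $u$ of \eqref{pde} satisfies
\[
\|\partial_\nu u\|_{L^\infty(\partial\Omega)}\le\cP(u)\le C_d^*\,\lambda^{\frac{d+2}{4}}\,\|u\|_{L^2(\Omega)}.
\]
Both inequalities are equalities for the first eigenfunction of a half-ball. In every other case the second one is strict.
\end{theorem}

In the plane we also give a quantitative version of \eqref{main}. For a bounded convex set $\omega\subset\R^2$ put
\[
\alpha(\omega)=\inf\{d_{\mathcal H}(\omega,S):\ S\text{ is a semidisk of radius }j_{1,1}\},
\]
where $d_{\mathcal H}$ is the Hausdorff distance. These are the semidisks whose first eigenvalue is $1$.

\begin{theorem}\label{thm:quant}
There is an absolute constant $c>0$ such that, for every open, bounded and convex $\Omega\subset\R^2$ and every eigenfunction $u$ of \eqref{pde},
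\begin{equation}\label{quant}
\frac{\|\nabla u\|_{L^\infty(\Omega)}}{\lambda\,\|u\|_{L^2(\Omega)}}\le C_2^*-c\,\min\bigl\{1,\alpha(\sqrt\lambda\,\Omega)\bigr\}^6 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:sharp}
The exponent $6$ in \eqref{quant} cannot be lowered, even if one considers only first eigenfunctions and replaces $\|\nabla u\|_{L^\infty(\Omega)}$ by $\|\partial_\nu u\|_{L^\infty(\partial\Omega)}$.
\end{theorem}

Our proofs use two known ideas. The first is that, for a domain lying in the half-space $\{x_d>0\}$, the quotient $u/x_d$ behaves like an eigenfunction in dimension $d+2$. This underlies the inequality of Payne and Weinberger for wedge-like membranes \cite{PW} and the weighted Chiti inequalities of Hasnaoui and Hermi \cite{HH}. The latter are the closest earlier results to Theorem \ref{thm:flux}: for the first eigenfunction in the plane, that theorem can be viewed as an $L^\infty$ endpoint of such inequalities, although the connection with the conjecture does not seem to have been made. The second idea is a maximum principle for pairs of points, as used for moduli of continuity by Andrews and Clutterbuck \cite{AC}. The new ingredient which links the two is the pointwise bound \eqref{profile}. It has the optimal slope at the boundary and bends enough to stay below the barrier required by the two-point argument.

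Section \ref{sec:prel} collects the tools that we need. Theorems \ref{thm:gradient} and \ref{thm:flux} are proved in Section \ref{sec:main}, and Theorems \ref{thm:quant} and \ref{thm:sharp} in Section \ref{sec:quant}.

\section{Notations and preliminaries}\label{sec:prel}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2$, and $\R^d_+=\{x_d>0\}$. Since $\Omega$ is convex, an eigenfunction $u$ is continuous on $\overline\Omega$. We extend it by zero. For $\eps>0$ the functions $(\pm u-\eps)_+$ have compact support in $\Omega$, and Kato's inequality gives $\Delta(\pm u-\eps)_+\ge-\lambda u_\pm$. Letting $\eps\to0$, we obtain
\begin{equation}\label{sub}
\Delta w+\lambda w\ge0\quad\text{in }\mathcal D'(\R^d),\qquad\text{for }w=u_+,\ u_-,\ |u|.
\end{equation}

\medskip
\noindent{\bf Bessel functions.} For $n\ge2$ let $R_n=j_{n/2-1,1}$ and
\begin{equation}\label{product}
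k_n(r)=\Gamma\Bigl(\frac n2\Bigr)\Bigl(\frac2r\Bigr)^{\frac n2-1}J_{\frac n2-1}(r)
=\prod_{m\ge1}\Bigl(1-\frac{r^2}{j_{n/2-1,m}^2}\Bigr).
\end{equation}
We refer to \cite{Watson} for the product formula and for the identity $\sum_m j_{n/2-1,m}^{-2}=1/(2n)$. Define $K_n$ on $\R^n$ by $K_n(x)=k_n(|x|)$ if $|x|<R_n$, and $K_n(x)=0$ otherwise. This is the first Dirichlet eigenfunction of the ball of radius $R_n$. Its eigenvalue is $1$, it is radially nonincreasing, $K_n(0)=1$, and
\[
I_n:=\|K_n\|^2=2^{n-2}\pi^{n/2}\,\Gamma\Bigl(\frac n2\Bigr)R_n^2\,J_{n/2}(R_n)^2 .
\]
We need a mean value inequality, which contains Chiti's $L^\infty$ bound, and an estimate for the overlap of two translates of $K_n$.

\begin{lemma}\label{lem:mean}
Let $v\in C_c(\R^n)$ satisfy $\Delta v+v\ge0$ in $\mathcal D'(\R^n)$. Then
\[
v(p)\le I_n^{-1}\,\langle v,K_n(\cdot-p)\rangle\qquad\text{for all }p\in\R^n.
\]
\end{lemma}

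\begin{proof}
After mollification we may assume that $v$ is smooth. Let $m(r)$ be its mean on the sphere of center $p$ and radius $r$. On $(0,R_n)$,
\[
\bigl(r^{n-1}(m'k_n-mk_n')\bigr)'=r^{n-1}k_n\Bigl(m''+\frac{n-1}{r}m'+m\Bigr)\ge0 .
\]
Hence $m/k_n$ is nondecreasing, and $m\ge v(p)k_n$. Multiply by $k_n$ and integrate over the ball.
\end{proof}

\begin{lemma}\label{lem:overlap}
For all $p,q\in\R^n$ we have $\langle K_n(\cdot-p),K_n(\cdot-q)\rangle\le I_n\,e^{-|p-q|^2/(4n)}$.
\end{lemma}

\begin{proof}
The function $\log(1-|x|^2/j^2)+|x|^2/j^2=-\sum_{l\ge2}|x|^{2l}/(l\,j^{2l})$ is concave on $\{|x|<j\}$. By \eqref{product}, $K_n(x)e^{|x|^2/(2n)}$ is therefore log-concave on $\R^n$. This gives
\[
K_n(x+h/2)\,K_n(x-h/2)\le K_n(x)^2\,e^{-|h|^2/(4n)} .
\]
Take $h=p-q$ and integrate in $x$.
\end{proof}

\medskip
\noindent{\bf Lifting to dimension $d+2$.} For a function $f$ on $\R^d_+$ set
\[
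Lf(x',z)=\frac{f(x',|z|)}{\sqrt{4\pi}\,|z|},\qquad (x',z)\in\R^{d-1}\times\R^3 .
\]
In polar coordinates for $z$ one sees that $L$ is an isometry of $L^2(\R^d_+)$ into $L^2(\R^{d+2})$, and that $\Delta Lf=L\Delta f$ on $\{z\ne0\}$. Let
\begin{equation}\label{Cd}
C_d^*=\Bigl(\frac{4\pi}{I_{d+2}}\Bigr)^{1/2},\qquad S=\{x\in\R^d_+:|x|<R_{d+2}\},
\end{equation}
and let $U(x)=C_d^*\,x_d\,k_{d+2}(|x|)$ on $S$, with $U=0$ elsewhere. Then $LU=I_{d+2}^{-1/2}K_{d+2}$. It follows that $U$ is the first eigenfunction of the half-ball $S$, with eigenvalue $1$, that $\|U\|=1$, and that $\partial_dU(0)=C_d^*$. So \eqref{Cd} agrees with the definition in the Introduction.

For $d=2$ we recover \eqref{C2}. For $d=3$ we get $(C_3^*)^{-2}=3\pi\tau^3/(1+\tau^2)$, where $\tau=j_{3/2,1}\simeq4.4934$ is the first positive root of $\tan\tau=\tau$. We shall use the size of $\gamma_d:=I_d^{-1}(C_d^*)^{-2}$ in these two cases:
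\begin{equation}\label{gamma}
\gamma_2=\frac{j_{1,1}^2J_0(j_{1,1})^2}{j_{0,1}^2J_1(j_{0,1})^2}<1.53,\qquad
\gamma_3=\frac{3\tau^3}{2\pi(1+\tau^2)}<2.05 .
\end{equation}

\medskip
\noindent{\bf A two-point maximum principle.} From now on
\[
\varphi(s)=2\sin(s/2),\qquad 0\le s\le\pi .
\]

\begin{lemma}\label{lem:two}
Let $u\in C(\overline\Omega)\cap C^2(\Omega)$ solve $\Delta u+u=0$, and let $M\ge0$. Suppose that
\[
u(x)-u(y)\le M\varphi(|x-y|)
\]
for all $x,y\in\overline\Omega$ with $|x-y|\le\pi$ such that $x\in\partial\Omega$, or $y\in\partial\Omega$, or $|x-y|=\pi$. Then $|\nabla u|\le M$ in $\Omega$.
\end{lemma}

\begin{proof}
For $\eps>0$ let $\varphi_\eps(s)=\varphi(s)+\eps\cos\bigl(\frac23(s-\frac\pi2)\bigr)$. On $[0,\pi]$ we have $\varphi_\eps>0$ and $4\varphi_\eps''+\varphi_\eps<0$. Let $\Lambda$ be the maximum of
\[
\frac{u(x)-u(y)}{\varphi_\eps(|x-y|)}
\]
over $x,y\in\overline\Omega$ with $|x-y|\le\pi$, and assume that $\Lambda>M$. Then a maximizing pair satisfies $x,y\in\Omega$ and $0<s:=|x-y|<\pi$.

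Let $\mathcal R$ be the reflection in a hyperplane which exchanges $x$ and $y$. The function
\[
F(z)=u(z)-u(\mathcal Rz)-\Lambda\varphi_\eps(|z-\mathcal Rz|)
\]
has a local maximum at $x$, where it vanishes. Near $x$, the function $|z-\mathcal Rz|$ is affine, with a gradient of length $2$. Hence
\[
\Delta F(x)=-\bigl(u(x)-u(y)\bigr)-4\Lambda\varphi_\eps''(s)=-\Lambda\bigl(\varphi_\eps(s)+4\varphi_\eps''(s)\bigr)>0,
\]
which is impossible. Thus $\Lambda\le M$. We conclude by letting first $\eps\to0$ and then $y\to x$.
\end{proof}

\section{Proof of Theorems \ref{thm:gradient} and \ref{thm:flux}}\label{sec:main}

By scaling, we assume throughout this section that $\lambda=1$ and $\|u\|=1$. We write $n=d+2$ and
\[
\delta=1-\cP(u)/C_d^* .
\]

\begin{proposition}\label{prop:profile}
Let $d\ge2$. For $x\in\Omega$ and $s=\dist(x,\partial\Omega)$,
\begin{equation}\label{profile}
u(x)^2\le (C_d^*)^2\,n\bigl(1-e^{-s^2/n}\bigr).
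\end{equation}
In particular $\delta\ge0$. Moreover, after a rigid motion we have $\Omega\subset\R^d_+$ and
\begin{equation}\label{L2}
\bigl\||u|-U\bigr\|^2\le25\,n\,\delta .
\end{equation}
\end{proposition}

\begin{proof}
Choose coordinates in which a boundary point nearest to $x$ is the origin and $x=se_d$. By convexity, $\Omega\subset\R^d_+$. Put $v=L|u|$ and $\kappa=LU=I_n^{-1/2}K_n$. Both have norm $1$. Let $\kappa_s$ be the average of the translates $\kappa(\cdot-p)$ as $p$ runs over the two-dimensional sphere
\[
\Sigma_s=\{(0,z)\in\R^{d-1}\times\R^3:|z|=s\}.
\]
We claim that
\begin{equation}\label{dual}
|u(x)|\le C_d^*\,s\,\langle v,\kappa_s\rangle .
\end{equation}
Indeed, for $\eps>0$ let $v_\eps$ be the lift of $|u(\cdot-\eps e_d)|$. It is continuous, with compact support disjoint from $\{z=0\}$, and $\Delta v_\eps+v_\eps\ge0$ by \eqref{sub}. On $\Sigma_{s+\eps}$ it takes the constant value $|u(x)|/(\sqrt{4\pi}(s+\eps))$. Averaging Lemma \ref{lem:mean} over this sphere gives $|u(x)|\le C_d^*(s+\eps)\langle v_\eps,\kappa_{s+\eps}\rangle$. Translations are continuous in $L^2$, so \eqref{dual} follows as $\eps\to0$.

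If $p$ and $q$ are independent and uniformly distributed on $\Sigma_s$, then $|p-q|^2$ is uniformly distributed on $[0,4s^2]$. By Lemma \ref{lem:overlap},
\begin{equation}\label{kappas}
\|\kappa_s\|^2\le\frac1{4s^2}\int_0^{4s^2}e^{-t/(4n)}\,dt=\frac n{s^2}\bigl(1-e^{-s^2/n}\bigr)\le\frac{1}{1+s^2/(2n)} .
\end{equation}
The last step uses $e^{-t}\ge(2-t)/(2+t)$ for $t\ge0$. Now \eqref{profile} and $\delta\ge0$ follow from \eqref{dual} and the Cauchy--Schwarz inequality.

Inequality \eqref{L2} is trivial if $\delta\ge\frac12$, so assume that $\delta<\frac12$. Consider a point $x$ with $|u(x)|=(1-\eta)C_d^*s$ and $\eta\le\frac12$. By \eqref{dual}, $\langle v,\kappa_s\rangle\ge1-\eta$. Together with \eqref{kappas}, this gives
\[
\|v-\kappa_s\|^2\le2\eta,\qquad 1+\frac{s^2}{2n}\le(1-\eta)^{-2}\le1+6\eta .
\]
Also $\|\kappa_s-\kappa\|\le s\|\nabla\kappa\|=s$. In the coordinates attached to $x$ we therefore have
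\[
\bigl\||u|-U\bigr\|^2=\|v-\kappa\|^2\le4\eta+24n\eta\le25n\eta .
\]
Take a sequence of points for which $\eta\to\delta$. The origins of the corresponding coordinate systems lie on the compact set $\partial\Omega$, so a subsequence of these systems converges. In the limit we obtain \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flux}]
The inequalities are \eqref{three} and $\delta\ge0$. They are equalities for $U$, since $\partial_dU(0)=C_d^*$. Conversely, if $\delta=0$, then $|u|=U$ by \eqref{L2}. As $u$ is analytic in $\Omega$, it is nonzero almost everywhere in $\Omega$. So the open convex sets $\Omega$ and $S$ differ by a null set. Hence $\Omega=S$ and $u=\pm U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
We shall prove that, for $d\in\{2,3\}$,
\begin{equation}\label{transfer}
\|\nabla u\|_\infty\le M:=\Bigl(1-\frac{\delta}{400}\Bigr)C_d^* .
\end{equation}
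In view of \eqref{three} and Theorem \ref{thm:flux}, this gives both \eqref{main} and its equality case. Note that $M\ge0.9975\,C_d^*$. We check the hypotheses of Lemma \ref{lem:two}.

\smallskip
\noindent{\bf Pairs with a boundary point.} Since $\varphi$ is increasing, it is enough to show that $|u(x)|\le M\varphi(s)$ whenever $0<s=\dist(x,\partial\Omega)\le\pi$. Put $Q=|u(x)|/(C_d^*\varphi(s))$.

Let first $s\ge2$. Lemma \ref{lem:mean}, applied to $|u|$ in $\R^d$, gives $|u|\le I_d^{-1/2}=\sqrt{\gamma_d}\,C_d^*$. By \eqref{gamma}, $Q\le\sqrt{2.05}/(2\sin1)<0.86$.

Let now $t=s^2\le4$. The right-hand side of \eqref{profile}, divided by $(C_d^*)^2$, increases with $n$, and $n\le5$. Taylor's formula gives
\[
\frac{u(x)^2}{(C_d^*)^2}\le t-\frac{t^2}{10}+\frac{t^3}{150},\qquad
\varphi(s)^2\ge t-\frac{t^2}{12}+\frac{t^3}{360}-\frac{t^4}{20160}.
\]
The second polynomial exceeds the first by
\[
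t^2\Bigl(\frac1{60}-\frac{7t}{1800}-\frac{t^2}{20160}\Bigr)\ge\frac{t^2}{3150}\ge\frac{t\,\varphi(s)^2}{3150}.
\]
Hence $Q\le1-t/6300$. On the other hand, $|u(x)|\le(1-\delta)C_d^*s$ and $\varphi(s)\ge s(1-t/24)$, so that
\[
Q\le\frac{1-\delta}{1-t/24}\le1-\delta+\frac t{20}.
\]
Averaging these two bounds with weights $\frac{399}{400}$ and $\frac1{400}$, we find $Q\le1-\delta/400$.

\smallskip
\noindent{\bf Pairs at distance $\pi$.} Let $|x-y|=\pi$. Lemma \ref{lem:mean}, applied to $u_+$ and $u_-$, gives
\[
u(x)-u(y)\le u_+(x)+u_-(y)\le I_d^{-1}\bigl\langle|u|,\max\{K_d(\cdot-x),K_d(\cdot-y)\}\bigr\rangle .
\]
Since $K_d$ is radially nonincreasing, the squared norm of this maximum is $2I_d(1-m_d)$, where $m_d=I_d^{-1}\int_{\{\xi_1>\pi/2\}}K_d(\xi)^2\,d\xi$. Thus
\[
u(x)-u(y)\le\sqrt{2\gamma_d(1-m_d)}\;C_d^* .
\]
For $d=2$ we only use $m_2\ge0$. For $d=3$ we have $k_3(r)=\sin r/r$ and $R_3=\pi$, whence
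\[
m_3=\frac2\pi\int_{\pi/2}^\pi\frac{r-\pi/2}{2r}\sin^2r\,dr\ge\frac1{\pi^2}\int_0^{\pi/2}r\cos^2r\,dr=\frac1{16}-\frac1{4\pi^2}>0.037 .
\]
By \eqref{gamma}, $2\gamma_d(1-m_d)<3.95$ in both cases. Therefore
\[
u(x)-u(y)\le1.99\,C_d^*\le2M=M\varphi(\pi).
\]
Lemma \ref{lem:two} now yields \eqref{transfer}.
\end{proof}

\section{The quantitative inequality}\label{sec:quant}

In this section $d=2$ and $j=j_{1,1}\simeq3.83$. The letters $c$ and $C$ denote positive absolute constants which may change from line to line. Since $j$ is a simple zero of $k_4$,
\begin{equation}\label{Ubounds}
c\,x_2(j-|x|)\le U(x)\le C\,x_2(j-|x|)\qquad\text{in }S.
\end{equation}
Let $o=(0,j/2)$. Then $B(o,1.9)\subset S\subset B(o,4.3)$, and by convexity
\begin{equation}\label{disks}
B\bigl((1-t)p+to,\ 1.9\,t\bigr)\subset S\qquad\text{for }p\in\overline S,\ 0<t\le1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
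Assume that $\lambda=1$ and $\|u\|=1$, and place $\Omega\subset\R^2_+$ as in Proposition \ref{prop:profile}. Let $\eps=\||u|-U\|$. By \eqref{L2} and \eqref{transfer}, $C_2^*-\|\nabla u\|_\infty\ge c\,\eps^2$. So it suffices to show that
\begin{equation}\label{goal}
\min\{1,d_{\mathcal H}(\Omega,S)\}^3\le C\eps ,
\end{equation}
and for this we may assume that $\eps$ is small.

\smallskip
\noindent{\bf Points of $S$ far from $\Omega$.} Let $p\in\overline S$ with $r:=\min\{1,\dist(p,\Omega)\}>0$, and put $t=r/8$. The disk $B((1-t)p+to,t)$ is contained in $B(p,r)$, so $u$ vanishes on it. By \eqref{disks} and \eqref{Ubounds}, $U\ge ct^2$ on this disk. Hence
\begin{equation}\label{inner}
r^3\le C\eps .
\end{equation}
In particular, for small $\eps$, every point of $S$ is within distance $0.9$ of $\Omega$. Comparing support functions, we get $B(o,1)\subset\Omega$.

\smallskip
\noindent{\bf Points of $\Omega$ far from $S$.} We claim that
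\begin{equation}\label{outer}
s^3\le C\eps\qquad\text{if }p\in\overline\Omega\text{ and }s:=\dist(p,S)\in(0,\tfrac1{10}].
\end{equation}
As $\overline\Omega$ is connected and meets $S$, \eqref{inner} and \eqref{outer} imply \eqref{goal}.

Since $p_2\ge0$, we have $|p|=j+s$. Moreover $1\le|o-p|\le5$. Let $\Psi(\xi)=p+s\,\mathcal O\xi$, where $\mathcal O$ is the rotation taking $e_1$ to the direction of $o-p$. Consider the fixed connected open set
\[
\mathcal C=\bigcup_{0<t\le10}B(te_1,t/5)
\]
and the disks $D_1=B(e_1/2,1/20)$ and $D_2=B(10e_1,1)$, whose closures lie in $\mathcal C$. The set $\Psi(\mathcal C)$ is contained in the convex hull of $p$ and $B(o,1)$, hence in $\Omega$. Put $\beta=s(p_2+s)\ge s^2$. We have
\begin{equation}\label{threesets}
U\le C\beta\ \text{ on }\Psi(\mathcal C),\qquad U=0\ \text{ on }\Psi(D_1),\qquad U\ge c\beta\ \text{ on }\Psi(D_2).
\end{equation}
The first two assertions follow from \eqref{Ubounds} and the inclusions $\Psi(\mathcal C)\subset B(p,12s)$ and $\Psi(D_1)\subset B(p,s)$. For the third, apply \eqref{disks} to the point $jp/|p|$ with $t=10s/|o-p|\ge2s$. It shows that every $x\in\Psi(D_2)$ lies in $S$, at distance at least $s$ from $\partial S$. Hence $j-|x|\ge s$ and $x_2\ge\max\{s,p_2-11s\}\ge(p_2+s)/13$, and \eqref{Ubounds} applies.

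The function $v=\beta^{-1}u\circ\Psi$ solves $\Delta v+s^2v=0$ in $\mathcal C$, and
\[
\bigl\||v|-\beta^{-1}U\circ\Psi\bigr\|_{L^2(\mathcal C)}\le\frac{\eps}{\beta s}\le\frac\eps{s^3}.
\]
Suppose that \eqref{outer} fails, so that $\eps/s^3\to0$ along a sequence of domains, eigenfunctions and points. By \eqref{threesets}, the functions $v$ are bounded in $L^2(\mathcal C)$, tend to zero in $L^2(D_1)$, and have norms in $L^2(D_2)$ bounded away from zero. By interior elliptic estimates, a subsequence converges locally uniformly in $\mathcal C$ to a solution of $\Delta v+s_0^2v=0$, for some $s_0\in[0,\frac1{10}]$. This limit is analytic and vanishes on $D_1$ but not on $D_2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

We cut off one corner of the semidisk. For small $r>0$ let
\[
\Omega_r=\{x\in S:\ x_1-x_2<j-r\}.
\]
This set is convex, it contains $\{x\in S:|x|<j-r\}$, and $S\setminus\Omega_r\subset B(q,2r)$, where $q=(j,0)$. Let $\lambda$ be its first eigenvalue and let $u>0$ be the corresponding eigenfunction, with $\|u\|=1$. By odd reflection, $u$ is smooth up to the boundary near the origin. Put $g=\partial_2u(0)$. We shall prove that
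\begin{equation}\label{example}
\alpha(\sqrt\lambda\,\Omega_r)\ge cr\qquad\text{and}\qquad \frac g\lambda\ge C_2^*-Cr^6 ,
\end{equation}
which gives the theorem.

\smallskip
\noindent{\bf The eigenvalue and the distance to semidisks.} Let $0\le\chi\le1$ vanish on $B(q,2r)$ and equal $1$ outside $B(q,3r)$, with $|\nabla\chi|\le C/r$. By \eqref{Ubounds},
\[
\int|\nabla(\chi U)|^2-\int(\chi U)^2=\int U^2|\nabla\chi|^2\le Cr^4 .
\]
Together with domain monotonicity, this gives
\begin{equation}\label{lambda}
1\le\lambda\le1+Cr^4 .
\end{equation}
So the perimeter of $\sqrt\lambda\,\Omega_r$ is less than that of $S$ by $(2-\sqrt2)r+O(r^2)$. By Cauchy's formula, the perimeters of two planar convex sets differ by at most $2\pi$ times their Hausdorff distance. The first part of \eqref{example} follows.

\smallskip
\noindent{\bf The eigenfunction.} Let $W\in H_0^1(\Omega_r)$ solve $-\Delta W=U$. Then $H=U-W$ is harmonic in $\Omega_r$, equals $U$ on the cut, and vanishes on the rest of the boundary. In the variables $a=j-x_1$ and $b=x_2$, the cut lies on the line $a+b=r$, and $U\le Cab$. The function $ab/(a^2+b^2)^2$ is harmonic, so the maximum principle gives
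\[
0\le H\le Cr^4\frac{ab}{(a^2+b^2)^2}\qquad\text{in }\Omega_r .
\]
Since $a+b>r$ in $\Omega_r$, we obtain $\|H\|_{L^2(\Omega_r)}\le Cr^3$.

Let $(\lambda_i,u_i)$ be the normalized eigenpairs of $\Omega_r$. From $-\Delta W=U$ and $W=U-H$ we get $(\lambda_i-1)\langle U,u_i\rangle=\lambda_i\langle H,u_i\rangle$. For $i\ge2$ we have $\lambda_i\ge\lambda_2(S)>1$. Since also $\|U\|_{L^2(S\setminus\Omega_r)}\le Cr^3$, it follows that
\begin{equation}\label{close}
1-\langle U,u\rangle^2=\|U\|^2_{L^2(S\setminus\Omega_r)}+\sum_{i\ge2}\langle U,u_i\rangle^2\le Cr^6 .
\end{equation}

\smallskip
\noindent{\bf The flux at the origin.} In polar coordinates $(\rho,\theta)$, set
\[
f(\rho)=\frac2\pi\int_0^\pi u(\rho,\theta)\sin\theta\,d\theta\ \ge0,\qquad
f_0(\rho)=\frac{2g}{\sqrt\lambda}J_1(\sqrt\lambda\,\rho).
\]
Testing \eqref{sub} with $\psi(\rho)(\sin\theta)_+$, where $\psi\ge0$, we find
\begin{equation}\label{ode}
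(\rho f')'+(\lambda\rho-\rho^{-1})f\ge0
\end{equation}
in the sense of distributions. On $(0,j-r)$ equality holds, and $f=f_0$ there because $f(0)=0$ and $f'(0)=g$. By Theorem \ref{thm:flux}, $0\le g\le C$. Hence, by \eqref{lambda},
\[
f(j)-f_0(j)=-f_0(j)\le Cr^4,\qquad |f_0|\le Cr\ \text{ on }[j-r,j].
\]
Let $Z$ solve \eqref{ode} with equality, with $Z(j)=1$ and $Z'(j)=0$. For small $r$ we have $\frac12\le Z\le2$ on $[j-r,j]$. On this interval $E=(f-f_0)/Z$ satisfies $(\rho Z^2E')'\ge0$, so it takes its maximum at an endpoint. Therefore $0\le f\le f_0+Cr^4$ on $[j-r,j]$, and
\[
\frac\pi2\int_0^jf^2\rho\,d\rho\le\frac\pi2\int_0^j(f_0)_+^2\,\rho\,d\rho+Cr^6=\Bigl(\frac{g}{\lambda C_2^*}\Bigr)^2+Cr^6 .
\]
For the last equality we used that $(f_0)_+\sin\theta=g\,U(\sqrt\lambda\,x)/(\sqrt\lambda\,C_2^*)$ in $S$.

Finally, $U$ is a radial function times $\sin\theta$, so $\langle U,u\rangle=\langle U,f\sin\theta\rangle$. The left-hand side above is thus at least $\langle U,u\rangle^2$. By \eqref{close}, $g/\lambda\ge C_2^*-Cr^6$, which completes the proof of \eqref{example}. \qed

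\begin{thebibliography}{99}

\bibitem{AC} B.~Andrews and J.~Clutterbuck. Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue. \emph{Anal. PDE}, 6:1013--1024, 2013.

\bibitem{ATW} M.~Arnaudon, A.~Thalmaier, and F.-Y. Wang. Gradient estimates on Dirichlet and Neumann eigenfunctions. \emph{Int. Math. Res. Not. IMRN}, 2020(20):7279--7305, 2020.

\bibitem{BBN} M.~van den Berg, D.~Bucur, and M.~Nahon. Shape optimisation of the maximum of the gradient of the torsion function on convex sets. arXiv:2610.08408, 2026.

\bibitem{Chiti} G.~Chiti. An isoperimetric inequality for the eigenfunctions of linear second order elliptic operators. \emph{Boll. Un. Mat. Ital. A (6)}, 1:145--151, 1982.

\bibitem{HH} A.~Hasnaoui and L.~Hermi. Isoperimetric inequalities for a wedge-like membrane. \emph{Ann. Henri Poincar\'e}, 15:369--406, 2014.

\bibitem{HT} A.~Hassell and T.~Tao. Upper and lower bounds for normal derivatives of Dirichlet eigenfunctions. \emph{Math. Res. Lett.}, 9:289--305, 2002.

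\bibitem{HS} J.~G. Hoskins and S.~Steinerberger. Towards optimal gradient bounds for the torsion function in the plane. \emph{J. Geom. Anal.}, 31:7812--7841, 2021.

\bibitem{PS} L.~E. Payne and I.~Stakgold. On the mean value of the fundamental mode in the fixed membrane problem. \emph{Applicable Anal.}, 3:295--306, 1973.

\bibitem{PW} L.~E. Payne and H.~F. Weinberger. A Faber--Krahn inequality for wedge-like membranes. \emph{J. Math. and Phys.}, 39:182--188, 1960.

\bibitem{Tor} The sharp gradient bound for the planar torsion function. Preprint, arXiv:2612.19668, 2026.

\bibitem{WHRB} Z.~Wang, J.~G. Hoskins, M.~Rachh, and A.~H. Barnett. The peak heat flux conjecture for the first Dirichlet eigenmode of convex planar domains. arXiv:2603.16452, 2026.

\bibitem{Watson} G.~N. Watson. \emph{A Treatise on the Theory of Bessel Functions}. Cambridge University Press, second edition, 1944.

\end{thebibliography}

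\end{document}
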